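\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\qU}{\mathbf{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Nid}{\underline{\mathbf{n}}}
\newcommand{\Mid}{\underline{\mathbf{m}}}
\newcommand{\Pid}{\underline{\mathbf{p}}}
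\newcommand{\Rid}{\underline{\mathbf{r}}}
\newcommand{\mi}{\mathbf{i}}
\newcommand{\mj}{\mathbf{j}}
\newcommand{\mk}{\mathbf{k}}
\newcommand{\ml}{\mathbf{l}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\Par}{\mathrm{Par}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\nsp}{nsp}

\title[Fundamental theorems for $\imath$quantum groups of type AIII]
{A short proof of the fundamental theorems for $\imath$quantum groups of type AIII}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Luo and Xu's first and second fundamental theorems for quasi-split $\imath$quantum groups of type AIII. Both follow by applying one exact functor to a four-term complex of Hecke bimodules, whose exactness is checked at $q=1$. Neither the $\imath$Howe duality nor the $\imath$Schur duality is assumed.
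\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The $\imath$quantum group $\qU_n^\imath$ of quasi-split type AIII is one of Letzter's coideal subalgebras \cite{Le99}. It lies in $U_q(\gl_N)$ and deforms the enveloping algebra of $\gl_{n^+}\oplus\gl_{n^-}$. Bao and Wang \cite{BW18} proved an $\imath$Schur duality between $\qU_n^\imath$ and the Hecke algebra of type B, and Luo and Xu \cite{LX22} proved an $\imath$Howe duality between two such $\imath$quantum groups. See \cite{Zh25,QW26} for later work on the $\imath$Howe duality.

\subsection{}
The first fundamental theorem (FFT) for $GL_N$ says that every invariant polynomial of a $P\times N$ matrix and an $N\times R$ matrix is a polynomial in the entries of their product. The second fundamental theorem (SFT) says that the minors of size $N+1$ generate the relations among these entries \cite{We39}. Quantum versions in type A appear in \cite{GL00,GLR00,Hai02,GL03,LZZ11}.

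For $\qU_n^\imath$ the two theorems are due to Luo and Xu \cite[Theorems 3.3 and 3.9]{LX23}. They concern a map
\[
\Psi^\imath_{p,r}:\cV^\imath_{p,r}\longrightarrow\cV^\imath_{p,n}\otimes\cV^\imath_{n,r}
\]
which quantizes the pullback along matrix multiplication. Its image is the space of invariants, and its kernel is generated by two families of $\imath$quantum minors. The proof in \cite{LX23} starts from the multiplicity-free $\imath$Howe duality, stated in terms of Watanabe's highest weight modules \cite{Wa21}. It obtains the FFT by analysing a composition map on dual spaces. It obtains the SFT by comparing the resulting decompositions with those of the classical determinantal ideals.

\subsection{}
The purpose of this note is to prove both theorems directly. Fix a degree $d$, let $\HH$ be the Hecke algebra of type $B_d$, and let $\T_n$ be the $d$-th tensor power of the natural $\qU_n^\imath$-module. The main observation is that, in degree $d$, the map $\Psi^\imath_{p,r}$ is what the exact functor
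\[
\cF=\T_r\otimes_\HH(-)\otimes_\HH\T_p^*
\]
makes of the action map $\pi:\HH\to\End\T_n$. We place $\pi$ in a complex
\[
(\HH\otimes\HH)^{\oplus2}\longrightarrow\HH\xrightarrow{\ \pi\ }\End\T_n\longrightarrow(\End\T_n)^{\oplus G}.
\]
The first arrow inserts two antisymmetrizers, and the last takes commutators with a set $G$ of generators of $\qU_n^\imath$. The complex does not involve $p$ or $r$, and its maps are matrices of Laurent polynomials. So its exactness need only be checked at $q=1$, where it is an elementary statement about signed permutations. After applying $\cF$, exactness at the third term is the FFT and exactness at the second term is the SFT.

Of the $\imath$Schur duality we use only that the two actions commute. We use neither the $\imath$Howe duality, nor highest weight theory for $\qU_n^\imath$, nor any result on determinantal ideals. Apart from Wedderburn theory, the results we quote are the textbook facts (H), (Y1) and (Y2) stated in Section 2. The size of the minors printed in \cite{LX23} has to be raised by one; see Remark~\ref{rem:size}.

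Several ingredients have earlier sources. Passing from tensor invariants to polynomial invariants goes back to Weyl \cite{We39}. The closest precedent is the work of Ph\`ung H\^o Hai \cite{Hai02}, who proves the type A theorems through the Hecke algebra. Lifting exactness from $q=1$ is the method of Goodearl and Lenagan \cite{GL03}, who apply it to coordinate rings. Lemma~\ref{lem:tensor} is a dual form of descriptions found in \cite{LNX22,LX22,LX23}. The antisymmetrizers and their link with minors come from \cite[\S3.4]{LX23}; related exterior powers are studied in \cite{BK19}. L.~Wang \cite{LW26} has recently determined the kernel of the Schur--Weyl functor on a type B web category, which is a diagrammatic relative of $\Ker\pi$.

\subsection{}
Section 2 expresses the spaces $\cV^\imath_{n,m}$ and the minors through the Hecke algebra, and treats the case $q=1$. Section 3 proves the FFT and the SFT.

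\vspace{2mm}
\noindent{\bf Convention.}
We follow the notation of \cite{LX23}. The ground field is $\K=\fC(q)$, and $\cO\subset\K$ is the local ring of functions regular at $q=1$. For $n\in\half\mathbb N$ put $N=2n+1$, $n^+=\lceil N/2\rceil$, $n^-=\lfloor N/2\rfloor$ and $\Nid=\{-n,-n+1,\ldots,n\}$, and likewise for $m,p,r$. The set $\Par_n^\imath$ consists of the pairs of partitions $\lambda=(\lambda^+,\lambda^-)$ in which $\lambda^\pm$ has at most $n^\pm$ parts.

\section{$\imath$quantum groups and Hecke algebras}

\subsection{$\imath$quantum group $\qU_n^\imath$}
Let $\qU_N=U_q(\gl_N)$, with its usual generators $D_a^{\pm1}$ $(a\in\Nid)$ and $E_i,F_i$ $(i\pm\half\in\Nid)$. Put $K_i=D_{i-\half}D_{i+\half}^{-1}$. The coproduct is
\[
E_i\mapsto E_i\otimes K_i^{-1}+1\otimes E_i,\qquad
F_i\mapsto F_i\otimes1+K_i\otimes F_i,\qquad
D_a\mapsto D_a\otimes D_a.
\]
The natural module $\V_N$ has a basis $v_j$ $(j\in\Nid)$ with
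\[
D_av_j=q^{\delta_{aj}}v_j,\qquad E_iv_j=\delta_{i,j-\half}v_{j-1},\qquad F_iv_j=\delta_{i,j+\half}v_{j+1}.
\]
The right coideal subalgebra $\qU_n^\imath\subset\qU_N$ is generated by
\[
e_i=E_i+K_i^{-1}F_{-i},\quad f_i=E_{-i}+F_iK_{-i}^{-1}\quad(i>0),\qquad
d_a^{\pm1}=(D_aD_{-a})^{\pm1}\quad(a\ge0),
\]
and, when $N$ is even, $t=E_0+qF_0K_0^{-1}+K_0^{-1}$. We shall use the finite set
\[
G=\Big\{e_i,\ f_i,\ \frac{d_a-1}{q-1},\ t-1\Big\},
\]
from which $t-1$ is omitted when $N$ is odd.

\subsection{Hecke algebra of type B}
Fix $d\ge0$. The Weyl group $W=W_{B_d}$ has generators $s_0,\ldots,s_{d-1}$ and acts on $d$-tuples from the right: $s_0$ negates the first entry, and $s_a$ $(a>0)$ swaps the entries in places $a$ and $a+1$. The Hecke algebra $\HH=\HH_{B_d}$ has generators $T_0,\ldots,T_{d-1}$, subject to the braid relations of $W$ and $(T_a-q^{-1})(T_a+q)=0$. Its basis $T_w$ $(w\in W)$ spans an $\cO$-algebra $\HH_\cO$, which becomes $\fC W$ at $q=1$. The following is standard \cite[Theorems 8.1.7 and 9.3.5]{GP00}.

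\begin{itemize}
\item[(H)] The algebra $\HH$ is split semisimple. Reducing $\HH_\cO$-stable lattices at $q=1$ gives a bijection from the simple $\HH$-modules to the simple $\fC W$-modules.
\end{itemize}

The space $\T_n=\V_N^{\otimes d}$ has the basis $v_\mi=v_{i_1}\otimes\cdots\otimes v_{i_d}$ $(\mi\in\Nid^d)$. We always set $i_0=0$. Then $\HH$ acts on $\T_n$ from the right by
\begin{equation}\label{eq:hecke}
v_\mi T_a=
\begin{cases}
v_{\mi s_a}&\text{if }i_a<i_{a+1},\\
q^{-1}v_\mi&\text{if }i_a=i_{a+1},\\
v_{\mi s_a}+(q^{-1}-q)v_\mi&\text{if }i_a>i_{a+1},
\end{cases}
\qquad(0\le a<d).
\end{equation}
This action commutes with that of $\qU_n^\imath$ \cite{BW18}. Indeed, for $a>0$ the operator $T_a$ commutes with $\qU_N$ \cite{Jim86}. The operator $T_0$ commutes with the generators of $\qU_n^\imath$ on $\V_N$ by inspection, and hence on $\T_n$ because $\qU_n^\imath$ is a right coideal.

The dual space $\T_n^*$ is therefore an $(\HH,\qU_n^\imath)$-bimodule. Let $v_\mi^*$ be the dual basis. The matrix of $T_a$ in \eqref{eq:hecke} is symmetric, so the same formulas give $T_av_\mi^*$.

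\subsection{The space $\cV^\imath_{n,m}$}
The quantum matrix algebra $\cV_{N,M}$ has generators $t_{ij}$ $(i\in\Nid,\,j\in\Mid)$ and, for $i<k$ and $j<l$, relations
\begin{equation}\label{eq:relA}
\begin{gathered}
t_{il}t_{kj}=t_{kj}t_{il},\qquad t_{ij}t_{kl}=t_{kl}t_{ij}+(q-q^{-1})t_{il}t_{kj},\\
t_{ij}t_{il}=qt_{il}t_{ij},\qquad t_{ij}t_{kj}=qt_{kj}t_{ij}.
\end{gathered}
\end{equation}
The right $\cV_{N,M}$-module $\cV^\imath_{n,m}$ is its quotient by the right ideal generated by
\begin{equation}\label{eq:relB}
\begin{gathered}
t_{i,-j}-t_{-i,j},\qquad t_{ij}-t_{-i,-j}+(q^{-1}-q)t_{i,-j},\\
t_{0,j}-qt_{0,-j},\qquad t_{i,0}-qt_{-i,0}
\end{gathered}
\end{equation}
for $i,j>0$. The last two elements occur only when the index $0$ is available.

Let $\cV^\imath_{n,m,d}$ be the component of degree $d$. It is spanned by the images $\widetilde t_{\mi\mj}$ of the monomials $t_{\mi\mj}=t_{i_1j_1}\cdots t_{i_dj_d}$. Writing $x_{\mi\mj}=v_\mi^*(xv_\mj)$, the actions of $x\in\qU_m^\imath$ and $y\in\qU_n^\imath$ are
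\begin{equation}\label{eq:act}
x\,\widetilde t_{\mi\mj}=\sum_\mk x_{\mk\mj}\widetilde t_{\mi\mk},\qquad
\widetilde t_{\mi\mj}\,y=\sum_\mk y_{\mi\mk}\widetilde t_{\mk\mj}.
\end{equation}

\begin{lem}\label{lem:tensor}
There is an isomorphism of $(\qU_m^\imath,\qU_n^\imath)$-modules
\[
\T_m\otimes_\HH\T_n^*\xrightarrow{\ \sim\ }\cV^\imath_{n,m,d},\qquad v_\mj\otimes v_\mi^*\mapsto\widetilde t_{\mi\mj}.
\]
\end{lem}

\begin{proof}
Identify $\T_m\otimes\T_n^*$ with the degree $d$ part of the free algebra on the $t_{ij}$, by $v_\mj\otimes v_\mi^*=t_{\mi\mj}$. Fix $a$, and put $s=s_a$ and $b(\mi,\mj)=v_\mj T_a\otimes v_\mi^*-v_\mj\otimes T_av_\mi^*$. If $i_a<i_{a+1}$ and $j_a<j_{a+1}$, then \eqref{eq:hecke} gives
\begin{align*}
b(\mi,\mj)=-b(\mi s,\mj s)&=t_{\mi,\mj s}-t_{\mi s,\mj},\\
b(\mi,\mj s)=(q^{-1}-q)b(\mi,\mj)-b(\mi s,\mj)&=t_{\mi\mj}-t_{\mi s,\mj s}+(q^{-1}-q)t_{\mi,\mj s}.
\end{align*}
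If $s$ fixes exactly one of the two tuples, it gives
\begin{align*}
b(\mi,\mj s)=-q\,b(\mi,\mj)&=t_{\mi\mj}-qt_{\mi,\mj s}&&(i_a=i_{a+1},\ j_a<j_{a+1}),\\
-b(\mi s,\mj)=q\,b(\mi,\mj)&=t_{\mi\mj}-qt_{\mi s,\mj}&&(i_a<i_{a+1},\ j_a=j_{a+1}).
\end{align*}
If $s$ fixes both, then $b(\mi,\mj)=0$.

For $a>0$ the four right-hand sides are the relations \eqref{eq:relA} in places $a,a+1$. For $a=0$ they are the elements \eqref{eq:relB} in the first place. So the two spaces are quotients of $\T_m\otimes\T_n^*$ by the same subspace. The formulas \eqref{eq:act} are the actions on the two tensor factors; in particular they are well defined.
\end{proof}

From now on we identify these two spaces.

\subsection{$\imath$quantum minors}
Let $k\ge1$. For strictly increasing $\mi\in\Pid^k$, $\mj\in\Rid^k$ and for $\sigma\in\fS_k$, put
\[
\Delta(\mi,\mj\sigma)=(-q)^{\ell(\sigma)}\sum_{w\in\fS_k}(-q)^{\ell(w)}t_{\mi,\mj w}\in\cV_{P,R}.
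\]
Let $\fA^+_{k,m}$ (resp.\ $\fA^-_{k,m}$) be the set of strictly increasing tuples in $\Mid^k$ with nonnegative (resp.\ positive) entries. Set $\kappa_+=q^{-1}$ and $\kappa_-=-q$. The positive and negative \emph{$\imath$quantum minors of size $k$} are
\[
\Delta^{\imath\pm}(\mi,\mj)=\sum_{|\mk|=\mj}\kappa_\pm^{\ell_0(\mk)}\,\widetilde{\Delta(\mi,\mk)}\in\cV^\imath_{p,r,k}
\qquad(\mi\in\fA^\pm_{k,p},\ \mj\in\fA^\pm_{k,r}).
\]
Here $|\mk|$ is the tuple of absolute values and $\ell_0(\mk)$ is the number of negative entries. Let $\fM_k^\pm$ be the span of these minors.

Let $\chi^\pm$ be the character of $\HH_{B_k}$ with $T_0\mapsto\kappa_\pm$ and $T_a\mapsto-q$ for $a>0$. The antisymmetrizer $u_k^\pm=\sum_{w\in W_{B_k}}\chi^\pm(T_w)T_w$ is divisible on either side by each $1+\chi^\pm(T_a)T_a$. The quadratic relation therefore gives
\begin{equation}\label{eq:u}
hu_k^\pm=u_k^\pm h=\chi^\pm(h)u_k^\pm\qquad(h\in\HH_{B_k}).
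\end{equation}

\begin{lem}\label{lem:minor}
\begin{itemize}
\item[(a)] If $k>m^\pm$, then $\V_M^{\otimes k}u_k^\pm=0$.
\item[(b)] The elements $v_\mj u_k^\pm\otimes v_\mi^*$ with $\mi\in\Pid^k$, $\mj\in\Rid^k$ span $\fM_k^\pm$.
\end{itemize}
\end{lem}

\begin{proof}
Write $u=u_k^\pm$ and $\chi=\chi^\pm$. By \eqref{eq:hecke} and \eqref{eq:u}, the vectors $v_\mj u$ and $v_{\mj s_a}u$ differ by a nonzero scalar. So $\V_M^{\otimes k}u$ is spanned by the $v_\mj u$ with $0\le j_1\le\cdots\le j_k$. If such a $\mj$ is not in $\fA^\pm_{k,m}$, it is fixed by some $s_a$ with $\chi(T_a)=-q$. Then $q^{-1}v_\mj u=v_\mj T_au=-qv_\mj u$, so $v_\mj u=0$. This proves (a), since $\fA^\pm_{k,m}$ is empty for $k>m^\pm$.

The same argument applies to $uv_\mi^*$, and $v_\mj u\otimes v_\mi^*=v_\mj\otimes uv_\mi^*$. So in (b) we may take $\mi\in\fA^\pm_{k,p}$ and $\mj\in\fA^\pm_{k,r}$. We show that $v_\mj u\otimes v_\mi^*$ is then a nonzero multiple of $\Delta^{\imath\pm}(\mi,\mj)$.

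For a tuple $\ml$, let $\inv(\ml)$ and $\nsp(\ml)$ count the pairs $1\le a<b\le k$ with $l_a>l_b$ and with $l_a+l_b<0$, respectively. The two numbers agree when $|\ml|=\mj$, and $\nsp$ is unchanged by rearranging the entries. Hence the definition of the minor reads
\[
\Delta^{\imath\pm}(\mi,\mj)=\sum_{\ml\in\mj W_{B_k}}c_\ml\,v_\ml\otimes v_\mi^*,\qquad
c_\ml=\kappa_\pm^{\ell_0(\ml)}(-q)^{\inv(\ml)+\nsp(\ml)}.
\]
These coefficients satisfy
\[
c_{\ml s_a}=\chi(T_a)c_\ml\qquad\text{whenever }l_a<l_{a+1}.
\]
For $a>0$ this is clear. For $a=0$ it holds because negating $l_1$ interchanges the conditions $l_1>l_b$ and $l_1+l_b<0$.

The coefficients of $v_\mj u$ satisfy the same recursion, as one sees by comparing the coefficients of $v_\ml$ in $v_\mj uT_a=\chi(T_a)v_\mj u$. Thus $v_\mj u=\gamma\sum_\ml c_\ml v_\ml$, where $\gamma$ is the coefficient of $v_\mj$ in $v_\mj u$. At $q=1$ this coefficient is $1$ if $j_1>0$ and $2$ if $j_1=0$. So $\gamma\ne0$.
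\end{proof}

For $k\le d$ we regard $\HH_{B_k}$ as the subalgebra of $\HH$ generated by $T_0,\ldots,T_{k-1}$; it acts on the first $k$ tensor factors. Given $n$, put $u^\pm=u^\pm_{n^\pm+1}\in\HH$ if $n^\pm<d$, and $u^\pm=0$ otherwise. Lemma~\ref{lem:minor}(a) gives
\begin{equation}\label{eq:kill}
\T_nu^\pm=0.
\end{equation}

\subsection{The classical limit}
At $q=1$ the space $\T_n$ becomes $V^{\otimes d}$ with $V=\fC^N$. The subgroup $\fS_d\subset W$ permutes the factors, and $s_0$ acts on the first factor by $\theta:v_i\mapsto v_{-i}$. The eigenspaces $V^\pm$ of $\theta$ have dimensions $n^\pm$. The centralizer of $\theta$ is $\fk=\gl(V^+)\oplus\gl(V^-)$, and it acts on $V^{\otimes d}$ by the Leibniz rule.

Let $\theta_b\in W$ be the sign change in place $b$. For a pair of partitions $\lambda$ with $|\lambda^+|=a$ and $|\lambda^-|=d-a$, put
\[
y_\lambda=y_{\lambda^+}\,y_{\lambda^-}\prod_{b\le a}\frac{1+\theta_b}2\prod_{b>a}\frac{1-\theta_b}2\in\fC W.
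\]
Here $y_{\lambda^+}$ and $y_{\lambda^-}$ are the Young idempotents of tableaux filled with $1,\ldots,a$ and with $a+1,\ldots,d$. Each is a scalar multiple of the row symmetrizer times the column antisymmetrizer. We recall two classical facts; see \cite[\S5.5]{GP00} and \cite[\S\S4.1, 6.1, 15.5]{FH91}.

\begin{itemize}
\item[(Y1)] The $y_\lambda$ are primitive idempotents, one in each simple factor of $\fC W$.
\item[(Y2)] The space $V^{\otimes d}y_\lambda=(V^+)^{\otimes a}y_{\lambda^+}\otimes(V^-)^{\otimes(d-a)}y_{\lambda^-}$ is the simple $\fk$-module of highest weight $\lambda$ if $\lambda\in\Par_n^\imath$, and is zero otherwise.
\end{itemize}

The elements of $G$ act on $\T_n$ by matrices over $\fC[q^{\pm1}]$, so they have values at $q=1$.

\begin{lem}\label{lem:classical}
At $q=1$ the following hold.
\begin{itemize}
\item[(a)] The set $G$ acts on $V^{\otimes d}$ as a generating set of the Lie algebra $\fk$.
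\item[(b)] The commutant of $\fk$ in $\End V^{\otimes d}$ is the image of $\fC W$.
\item[(c)] The annihilator of $V^{\otimes d}$ in $\fC W$ is the ideal generated by $u^+$ and $u^-$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\epsilon_{ab}$ be the matrix units. The matrices $z_{ab}=\epsilon_{ab}+\epsilon_{-a,-b}$ span $\fk$. The elements of $G$, in the order listed, act at $q=1$ as $z_{i-\half,i+\half}$, $z_{i+\half,i-\half}$, $z_{aa}$ and $z_{\half,-\half}$. These are all the $z_{ab}$ with $|a-b|\le1$. For $b$ strictly between $a$ and $c$ we have
\[
z_{ac}=[z_{ab},z_{bc}]-\delta_{b,0}\,z_{a,-c}+\delta_{a,-c}\,z_{b,-b}.
\]
Every $z$ that occurs on the right has its two indices closer together than $a$ and $c$. So (a) follows by induction on $|a-c|$.

(b) This is Schur's argument. The commutant of $W$ in $(\End V)^{\otimes d}$ is $(\fk^{\otimes d})^{\fS_d}$, which is spanned by the $x^{\otimes d}$ with $x\in\fk$. Let $x_b$ denote $x$ acting on the $b$-th factor. By Newton's identities, $x^{\otimes d}=x_1\cdots x_d$ is a polynomial in the power sums $\sum_bx_b^j$, and these are the actions of the elements $x^j\in\fk$. So the action of $\fk$ generates the commutant of $W$. Now apply the double centralizer theorem to the semisimple algebra $\fC W$.

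(c) The annihilator contains $u^\pm$ by \eqref{eq:kill}. By (Y1) and (Y2), it is generated by the $y_\lambda$ with $\lambda\notin\Par_n^\imath$. For such a $\lambda$ and a suitable sign, we can choose $k=n^\pm+1$ letters in the first column of the tableau of $\lambda^\pm$. The signed permutations of these letters form a subgroup $gW_{B_k}g^{-1}$ with $g\in\fS_d$. Acting from the right, its transpositions multiply $y_\lambda$ by $-1$, and its sign changes $\theta_b$ multiply $y_\lambda$ by $\pm1$. Hence $y_\lambda\,gu^\pm g^{-1}=2^kk!\,y_\lambda$, so $y_\lambda$ lies in the ideal generated by $u^\pm$.
\end{proof}

\subsection{The modules $L_\lambda^{n,\imath}$}\label{sec:L}
This subsection is needed only for the decompositions in Theorem~\ref{SFT}(2). The \emph{classical limit} of a $\qU_n^\imath$-module means the reduction at $q=1$ of a $G$-stable $\cO$-lattice. For $\lambda\in\Par_n^\imath$ of size $d$, the module $L_\lambda^{n,\imath}$ of \cite{LX23} is the simple constituent of $\T_n$ whose classical limit is the simple $\fk$-module of highest weight $\lambda$. Its dual is the right module $L_\lambda^{n,\imath*}$. We construct these modules directly.

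Choose an $\HH_\cO$-stable lattice $S$ in each simple $\HH$-module. By (H), the map $\HH_\cO\to\prod_S\End_\cO S$ is an isomorphism at $q=1$, and hence is an isomorphism. So $y_\lambda$ lifts to an idempotent $\hat y_\lambda\in\HH_\cO$ of rank one in a single factor. By (Y1) we obtain
\begin{equation}\label{eq:blocks}
\HH=\bigoplus_\lambda\HH\hat y_\lambda\HH,\qquad \HH\hat y_\lambda\HH\simeq\HH\hat y_\lambda\otimes\hat y_\lambda\HH,
\end{equation}
where $\lambda$ runs over the pairs of partitions of total size $d$.

\begin{lem}\label{lem:L}
We have $\T_n\hat y_\lambda\simeq L_\lambda^{n,\imath}$ if $\lambda\in\Par_n^\imath$, and $\T_n\hat y_\lambda=0$ otherwise.
\end{lem}

\begin{proof}
The lattice $\Lambda=\sum_\mi\cO v_\mi\hat y_\lambda$ is a $G$-stable direct summand of $\bigoplus_\mi\cO v_\mi$. So its reduction is $V^{\otimes d}y_\lambda$, which is described by (Y2). A submodule of $\T_n\hat y_\lambda$ meets $\Lambda$ in an $\cO$-direct summand. By Lemma~\ref{lem:classical}(a), this summand reduces to a $\fk$-submodule of the same dimension. Hence $\T_n\hat y_\lambda$ is simple with the required classical limit if $\lambda\in\Par_n^\imath$, and is zero otherwise.

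These simple modules are pairwise non-isomorphic, since a nonzero homomorphism can be rescaled to preserve the lattices and to have nonzero reduction. By \eqref{eq:blocks}, $\T_n$ has no other constituents.
\end{proof}

\section{Invariant theory for $\qU_n^\imath$}

\subsection{$\qU_n^\imath$-invariants}
Put $\cP^\imath_{p,r}=\cV^\imath_{p,n}\otimes\cV^\imath_{n,r}$. The space of invariants defined in \cite{LX23} is
\[
\cX^\imath_{p,r}=\Big\{\sum f\otimes g\in\cP^\imath_{p,r}\ \Big|\ \sum xf\otimes g=\sum f\otimes gx\ \text{ for all }x\in\qU_n^\imath\Big\}.
\]
For a given tensor, the $x$ satisfying this equation form a subalgebra closed under inverses. It therefore suffices to impose the equation for $x\in G$.

The element $\prod_{a\in\Nid}d_{|a|}=\prod_{a\in\Nid}D_a^2$ acts from either side by $q^{2d}$ in degree $d$. So an invariant has no component of bidegree $(d,d')$ with $d\ne d'$. Thus
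\begin{equation}\label{eq:diag}
\cX^\imath_{p,r}=\bigoplus_{d\ge0}\,(\cX^\imath_{p,r}\cap\cP_d),\qquad\text{where }\cP_d=\cV^\imath_{p,n,d}\otimes\cV^\imath_{n,r,d}.
\end{equation}

\subsection{An exact sequence of Hecke bimodules}
Consider the $\HH$-bimodule $\cE=\T_n^*\otimes\T_n$. We identify it with the linear operators on $\T_n$, written on the right, by letting $\xi\otimes v$ send $w$ to $\xi(w)v$. There are $\HH$-bimodule homomorphisms
\begin{equation}\label{eq:seq}
(\HH\otimes\HH)^{\oplus2}\xrightarrow{\ \mu\ }\HH\xrightarrow{\ \pi\ }\cE\xrightarrow{\ \partial\ }\cE^{\oplus G}
\end{equation}
given by
\begin{gather*}
\mu(h_1\otimes h_2,\ h_3\otimes h_4)=h_1u^+h_2+h_3u^-h_4,\qquad
\pi(h)=\sum_{\mk\in\Nid^d}v_\mk^*\otimes v_\mk h,\\
\partial(\xi\otimes v)=(\xi\otimes xv-\xi x\otimes v)_{x\in G}.
\end{gather*}
Thus $\pi$ is the action of $\HH$ on $\T_n$, and $\partial$ takes commutators with the elements of $G$.

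\begin{prop}\label{prop:exact}
The sequence \eqref{eq:seq} is exact.
\end{prop}

\begin{proof}
We have $\pi\mu=0$ by \eqref{eq:kill}, and $\partial\pi=0$ because the two actions on $\T_n$ commute. So it is enough to show that
\[
\rank\mu+\rank\pi\ge\dim\HH,\qquad\rank\pi+\rank\partial\ge\dim\cE.
\]
In the bases formed from the $T_w$, $v_\mi$ and $v_\mi^*$, the three maps are matrices over $\fC[q^{\pm1}]$. Their values at $q=1$ satisfy both inequalities by Lemma~\ref{lem:classical}. The rank of such a matrix over $\K$ is at least the rank of its value at $q=1$.
\end{proof}

\subsection{The FFT for $\qU_n^\imath$}
For an $\HH$-bimodule $B$, put
\[
\cF(B)=\T_r\otimes_\HH B\otimes_\HH\T_p^*.
\]
This is a functor to $(\qU_r^\imath,\qU_p^\imath)$-modules. It is exact because $\HH$ is semisimple. Lemma~\ref{lem:tensor} gives $\cF(\HH)=\cV^\imath_{p,r,d}$ and
\[
\cF(\cE)=(\T_r\otimes_\HH\T_n^*)\otimes(\T_n\otimes_\HH\T_p^*)=\cV^\imath_{n,r,d}\otimes\cV^\imath_{p,n,d}.
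\]
We swap the two factors to identify $\cF(\cE)$ with $\cP_d$. Explicitly,
\begin{equation}\label{eq:FE}
v_\mj\otimes(v_\ml^*\otimes v_\mk)\otimes v_\mi^*\ \longleftrightarrow\ \widetilde t_{\mi\mk}\otimes\widetilde t_{\ml\mj}.
\end{equation}
Applying $\cF$ to \eqref{eq:seq} now yields an exact sequence of $(\qU_r^\imath,\qU_p^\imath)$-modules
\begin{equation}\label{eq:main}
(\T_r\otimes\T_p^*)^{\oplus2}\xrightarrow{\ \cF(\mu)\ }\cV^\imath_{p,r,d}\xrightarrow{\ \cF(\pi)\ }\cP_d\xrightarrow{\ \cF(\partial)\ }\cP_d^{\oplus G}.
\end{equation}

\begin{thm}\label{FFT}
\begin{itemize}
\item[(1)] There is a $(\qU_r^\imath,\qU_p^\imath)$-module homomorphism
\[
\Psi^\imath_{p,r}:\cV^\imath_{p,r}\to\cP^\imath_{p,r},\qquad
\widetilde t_{\mi\mj}\mapsto\sum_{\mk\in\Nid^d}\widetilde t_{\mi\mk}\otimes\widetilde t_{\mk\mj}\qquad(\mi\in\Pid^d,\ \mj\in\Rid^d).
\]
\item[(2)] Its image is $\cX^\imath_{p,r}$.
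\end{itemize}
\end{thm}

\begin{proof}
We have $\pi(1)=\sum_\mk v_\mk^*\otimes v_\mk$. So by \eqref{eq:FE} the formula in (1) describes $\cF(\pi)$, which proves (1). Again by \eqref{eq:FE}, the map $\cF(\partial)$ sends $f\otimes g$ to $(xf\otimes g-f\otimes gx)_{x\in G}$. Its kernel is therefore $\cX^\imath_{p,r}\cap\cP_d$. Now (2) follows from \eqref{eq:diag} and the exactness of \eqref{eq:main} at $\cP_d$.
\end{proof}

\begin{rem}
Put $X_{ij}=\sum_kt_{ik}\otimes t_{kj}\in\cV_{P,N}\otimes\cV_{N,R}$. The formula in (1) shows that $\Psi^\imath_{p,r}(ft_{ij})=\Psi^\imath_{p,r}(f)X_{ij}$. So $\cX^\imath_{p,r}$ is a right $\cV_{P,R}$-module, with $t_{ij}$ acting as $X_{ij}$, and it is generated by $\widetilde1\otimes\widetilde1$.
\end{rem}

\subsection{The SFT for $\qU_n^\imath$}
Let $\cI\subset\cV^\imath_{p,r}$ be the right $\cV_{P,R}$-submodule generated by the positive minors of size $n^++1$ and the negative minors of size $n^-+1$.

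\begin{thm}\label{SFT}
\begin{itemize}
\item[(1)] The actions of $\qU_r^\imath$ and $\qU_p^\imath$ preserve $\cI$.
\item[(2)] There are multiplicity-free decompositions of $(\qU_r^\imath,\qU_p^\imath)$-modules
\[
\cI\simeq\bigoplus_{\lambda\in\Par^\imath_{\min\{p,r\}}\setminus\Par^\imath_n}L_\lambda^{r,\imath}\otimes L_\lambda^{p,\imath*},\qquad
\cV^\imath_{p,r}/\cI\simeq\bigoplus_{\lambda\in\Par^\imath_{\min\{n,p,r\}}}L_\lambda^{r,\imath}\otimes L_\lambda^{p,\imath*}.
\]
\item[(3)] The kernel of $\Psi^\imath_{p,r}$ is $\cI$.
\end{itemize}
\end{thm}

\begin{proof}
The image of $\cF(\mu)$ is spanned by the elements $v_\mj u^\pm\otimes v_\mi^*$, for those signs with $k=n^\pm+1\le d$. Cut $\mi=(\mi',\mi'')$ and $\mj=(\mj',\mj'')$ after the first $k$ entries. Since $u^\pm$ acts on the first $k$ tensor factors,
\[
v_\mj u^\pm\otimes v_\mi^*=(v_{\mj'}u_k^\pm\otimes v_{\mi'}^*)\cdot t_{\mi''\mj''}.
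\]
By Lemma~\ref{lem:minor}(b), the elements in parentheses span $\fM_k^\pm$. So $\Img\cF(\mu)$ is the degree $d$ component of $\cI$. This proves (1), and the exactness of \eqref{eq:main} at $\cV^\imath_{p,r,d}$ proves (3).

For (2), apply $\cF$ to \eqref{eq:blocks}. By Lemma~\ref{lem:L},
\[
\cF(\HH\hat y_\lambda\HH)\simeq\T_r\hat y_\lambda\otimes\hat y_\lambda\T_p^*\simeq
\begin{cases}
L_\lambda^{r,\imath}\otimes L_\lambda^{p,\imath*}&\text{if }\lambda\in\Par^\imath_{\min\{p,r\}},\\
0&\text{otherwise.}
\end{cases}
\]
By the same lemma, $\Ker\pi$ is the sum of the simple ideals $\HH\hat y_\lambda\HH$ with $\lambda\notin\Par_n^\imath$. By (3), the degree $d$ component of $\cI$ is $\cF(\Ker\pi)$. Summing over $d$ gives both decompositions.
\end{proof}

\begin{rem}\label{rem:size}
Theorem~\ref{SFT} is \cite[Theorem 3.9]{LX23} with two slips of indexing corrected. First, the minors are printed there with sizes $n^\pm$, and these must be $n^\pm+1$. For example, let $n=p=r=\half$. The positive minor $\widetilde t_{\half,\half}+q^{-1}\widetilde t_{\half,-\half}$ has size $n^+=1$ and is nonzero by \eqref{eq:relB}, whereas part (2), here and there, requires $\cI=0$. Second, $p$ and $r$ are interchanged there in the decomposition of $\cV^\imath_{p,r}/\cI$.
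\end{rem}

\begin{rem}
The two dualities are recovered along the way. Exactness of \eqref{eq:seq} at $\cE$ says that $\HH$ maps onto $\End_{\qU_n^\imath}\T_n$, as proved in \cite{BW18}. The decomposition of $\cF(\HH)=\cV^\imath_{p,r,d}$ in the last proof is the $\imath$Howe duality of \cite[Theorem 6.4]{LX22}.
\end{rem}

\begin{thebibliography}{LNX22}

\bibitem[BW18]{BW18} H.~Bao and W.~Wang, \emph{A new approach to Kazhdan--Lusztig theory of type B via quantum symmetric pairs}, Ast\'erisque {\bf 402} (2018).

\bibitem[BK19]{BK19} V.~Buciumas and H.~Ko, \emph{Polynomial functors and two-parameter quantum symmetric pairs}, arXiv:1904.12851.

\bibitem[FH91]{FH91} W.~Fulton and J.~Harris, \emph{Representation theory. A first course}, Grad. Texts in Math. {\bf 129}, Springer, 1991.

\bibitem[GP00]{GP00} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

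\bibitem[GL00]{GL00} K.~R.~Goodearl and T.~H.~Lenagan, \emph{Quantum determinantal ideals}, Duke Math. J. {\bf 103} (2000), 165--190.

\bibitem[GL03]{GL03} K.~R.~Goodearl and T.~H.~Lenagan, \emph{Quantized coinvariants at transcendental $q$}, arXiv:math/0302035.

\bibitem[GLR00]{GLR00} K.~R.~Goodearl, T.~H.~Lenagan and L.~Rigal, \emph{The first fundamental theorem of coinvariant theory for the quantum general linear group}, Publ. RIMS {\bf 36} (2000), 269--296.

\bibitem[Hai02]{Hai02} Ph\`ung H\^o Hai, \emph{Realizations of quantum hom-spaces, invariant theory and quantum determinantal ideals}, J. Algebra {\bf 248} (2002); arXiv:math/0005090.

\bibitem[Jim86]{Jim86} M.~Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. {\bf 11} (1986), 247--252.

\bibitem[LNX22]{LNX22} C.-J.~Lai, D.~K.~Nakano and Z.~Xiang, \emph{On $q$-Schur algebras corresponding to Hecke algebras of type B}, Transform. Groups {\bf 27} (2022); arXiv:1902.07682.

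\bibitem[LZZ11]{LZZ11} G.~I.~Lehrer, H.~Zhang and R.~B.~Zhang, \emph{A quantum analogue of the first fundamental theorem of classical invariant theory}, Comm. Math. Phys. {\bf 301} (2011), 131--174.

\bibitem[Le99]{Le99} G.~Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra {\bf 220} (1999), 729--767.

\bibitem[LX22]{LX22} L.~Luo and Z.~Xu, \emph{Geometric Howe dualities of finite type}, Adv. Math. {\bf 410} (2022); arXiv:2109.10537.

\bibitem[LX23]{LX23} L.~Luo and Z.~Xu, \emph{Invariant theory of $\imath$quantum groups of type AIII}, arXiv:2310.12721.

\bibitem[LW26]{LW26} L.~Wang, \emph{Webs and finite dimensional representation theory for quantum symmetric pairs}, arXiv:2610.08057.

\bibitem[QW26]{QW26} Q.~Wang, \emph{Differential operator approach to the quantum Howe duality of type AIII}, arXiv:2610.14872.

\bibitem[Wa21]{Wa21} H.~Watanabe, \emph{Classical weight modules over $\imath$quantum groups}, J. Algebra {\bf 578} (2021), 241--302.

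\bibitem[We39]{We39} H.~Weyl, \emph{The classical groups. Their invariants and representations}, Princeton University Press, 1939.

\bibitem[Zh25]{Zh25} W.~Zhang, \emph{Quantum Howe duality and Schur duality of type AIII}, arXiv:2509.18982.

\end{thebibliography}

\end{document}
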